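\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dev}{\operatorname{dev}}
\numberwithin{equation}{section}

\title[Explicit matrices with well-conditioned submatrices]
{Explicit matrices with well-conditioned submatrices and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $\eps>0$ and all large $N$, we construct in deterministic polynomial
time an $N\times N$ real matrix in which every submatrix having at least
$1+\eps$ times as many rows as columns has condition number at most
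$\exp((\log N)^C)$. Here $C$ is an absolute constant. For Fourier and Cauchy
matrices the corresponding bound is exponential in $N$. Consequently, for every
$k$, any $(2+2\eps)k$ rows of this one matrix determine all $k$-sparse vectors
with a loss of only polylogarithmically many digits, and $(2+O(\eps))k$ rows
suffice for recovery by $\ell_p$ minimization with small $p$. We also obtain $N$
explicit vectors in $\RR^n$ of which any $(1+\eps)n$ form a frame with
quasi-polynomial condition number. The main ingredients are a linear map,
built from moments on a binary tree, which moves supports without changing their
size, and an ordering in which all product sets are equidistributed.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{0,\dots,n-1\}$, and let $\|\cdot\|$ denote the Euclidean norm and
the operator norm. For a matrix $A$, let $A_{T,S}$ be the submatrix with rows in
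$T$ and columns in $S$, let $A_S$ be the submatrix with columns in $S$, and put
\[
\sigma(A)=\min_{\|x\|=1}\|Ax\|.
\]
A vector is \emph{$k$-sparse} if its support has at most $k$ elements. A matrix
distinguishes all $k$-sparse vectors exactly when $\sigma(A_S)>0$ for
$|S|\le 2k$, and the size of $\sigma(A_S)/\|A\|$ tells us how much noise the
measurements can bear. We call a matrix \emph{explicit} if its entries are
rational and are computed by a deterministic algorithm in time $N^{O(1)}$.

If noise is ignored, perfect explicit matrices are classical. Every minor of a
Cauchy matrix is nonzero. By a theorem of Chebotar\"ev the same is true of the
Fourier matrix of prime order, and Tao \cite{TaoU} derived from this the sharp
uncertainty principle in $\mathbb Z/p\mathbb Z$. Any $2k$ rows of such a matrix
determine every $k$-sparse vector. However, both kinds of matrices have
submatrices, with twice as many rows as columns, whose condition numbers are
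exponential in $N$; see \cite{Bar,BT,SU}. The known bound for the precision needed
to decode $2k$ Vandermonde measurements is $O(k\log(N/k))$ bits for each
measurement \cite{ACS}.

At the other extreme is the Restricted Isometry Property (RIP) of Cand\`es and Tao
\cite{CT}, which asks for condition numbers close to $1$. It requires
$\gg k\log(N/k)$ rows, and explicit examples need far more. Bourgain, Dilworth,
Ford, Konyagin and Kutzarova \cite{BDFKK} were the first to use fewer than $k^2$
rows, and K\"ummerle and Mixon \cite{KM} have reached $k^{3/2+o(1)}$. In both
papers $N$ is only slightly larger than the number of rows. Constructions based on
expanders \cite{BGIKS,GLR,GUV} give stable recovery for general $N$, but they too
use a number of rows that is much larger than $k$ when $N/k$ is large.

The transposed problem asks for $N$ vectors in $\RR^n$ which still span in a stable
way after some have been erased. Fickus and Mixon \cite{FM} gave explicit frames of
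quadratic size which tolerate the erasure of almost half of the vectors. The
constructions used in coded computation tolerate $s=N-n$ erasures with condition
number $N^{O(s)}$ \cite{FC,RT}.

Random matrices show that the number of rows can be nearly minimal without an
exponential loss. By small ball estimates \cite{CD} and a union bound, an
$N\times N$ Gaussian matrix is likely to have
$\sigma(A_{T,S})\ge N^{-O(1/\eps)}$ whenever $|T|\ge(1+\eps)|S|$. A power of $N$
must be lost: among any $N$ points of $[-1,1]^3$, two are within $O(N^{-1/3})$ of
each other. We construct a matrix which behaves in the same way, with a
quasi-polynomial loss.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For $0<\eps\le1$
and $N\ge N_0(\eps)$, there is an explicit $N\times N$ matrix $\Phi$ with
$\|\Phi\|\le1$ such that
\begin{equation}\label{goal}
\sigma(\Phi_{T,S})\ge\exp\big(-(\log N)^C\big)
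\end{equation}
for all nonempty $S,T\subset[N]$ with $|T|\ge(1+\eps)|S|$.
\end{thm}

Rounding the entries to $O((\log N)^C)$ binary digits changes \eqref{goal} by at
most a factor $2$. The first two consequences are immediate.

\begin{cor}\label{sparse}
For every $k\ge1$, every set $T$ of at least $(2+2\eps)k$ rows, and all $k$-sparse
$x,x'\in\RR^N$,
\[
\|x-x'\|\le\exp\big((\log N)^C\big)\,\|(\Phi x-\Phi x')|_T\|.
\]
\end{cor}

\begin{cor}\label{frame}
For every $n\le N$ there are $N$ explicit vectors in $\RR^n$ such that any
$(1+\eps)n$ or more of them form a frame with condition number at most
$\exp((\log N)^C)$.
\end{cor}

No matrix distinguishes $k$-sparse vectors with fewer than $\min(2k,N)$ rows, and
no frame has fewer than $n$ vectors. So both counts are asymptotically best
possible, uniformly in $k$ and $n$.

For Gaussian matrices, minimizing $\|x\|_p^p=\sum|x_i|^p$ with $p$ small recovers
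sparse vectors from $O(k)$ measurements \cite{CS}. For any matrix with $O(k)$ rows
this requires $p\ll1/\log(N/k)$ when $N/k$ is large \cite{FPRU}. We get an explicit
version.

\begin{cor}\label{lp}
Let $|T|\ge(1+\eps)\lceil(2+\eps)k\rceil$ and $0<p\le\eps/(6(\log N)^C)$. Given
$x\in\RR^N$, let $\hat x$ minimize $\|\hat x\|_p$ subject to
$(\Phi\hat x)|_T=(\Phi x)|_T$. Then
\[
\|x-\hat x\|_p^p\le\frac{14}{\eps}\min_{x'\ k\text{-sparse}}\|x-x'\|_p^p .
\]
\end{cor}

\begin{remark}
Theorem \ref{main} does not solve the problem of constructing optimal RIP
matrices. It makes the number of rows nearly optimal and pays for this in the
condition number. We do not reach the polynomial bound enjoyed by random matrices,
and we say nothing about square submatrices. Reconstruction in Corollary
\ref{frame} is a least squares problem, but we do not claim a polynomial time
decoder in Corollaries \ref{sparse} and \ref{lp}.
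\end{remark}

The idea of the proof is to sort supports by a linear map. We construct a matrix
$Z$ such that, if $x$ is supported on any set of $k$ coordinates, then $Zx$ is
concentrated on exactly $k$ coordinates, nearly all of which lie in $[k]$. Up to a
correction for the few misplaced coordinates, $\Phi=Z^{\mathsf T}Z$.

Several ingredients come from elsewhere. Sorting up to a small proportion of errors
is familiar from Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. Moments over dyadic
intervals underlie Alpert's multiwavelets \cite{Alp}. The first step of Section
\ref{SecLinear} is a real version of the construction of Alon, Edmonds and Luby
\cite{AEL}. Repeated extraction, as in Section \ref{SecHash}, goes back to
Wigderson and Zuckerman \cite{WZ}, and extractors whose prefixes are also extractors
were considered in \cite{MRS}. The only substantial results that we use without
proof are Propositions \ref{RRV} and \ref{GUV}.

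We deduce Theorem \ref{main} from two lemmas in Section \ref{SecCon}, prove these
lemmas in Sections \ref{SecTree}--\ref{SecSort}, and prove Corollary \ref{lp} in
Section \ref{SecLp}.

\section{Construction of the matrix $\Phi$}\label{SecCon}

By passing to a submatrix, we may assume that $N=2^\ell$. Parameters such as $\eps$
and $\delta$ are fixed, and $N$ is large in terms of them. With this convention,
every exponent written $O(1)$ is absolute. A positive number is \emph{tame} if it
is at most $\exp(\ell^{O(1)})$. A product of $\ell^{O(1)}$ uniformly tame numbers
is tame. We write $x|_S$ for the restriction of $x$ to $S$, extended by zero when
convenient.

Let $I,J$ be finite sets. A \emph{routing} from $I$ to $J$ is a map $P$ from
subsets of $I$ to subsets of $J$ such that $|P(S)|=|S|$, and $P(S)\subset P(S')$
whenever $S\subset S'$. It has \emph{cost} $g$, where $g$ is a positive integer, if
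for each rational $0<\gamma\le1/N$ there is a $J\times I$ matrix $Z$ with
$\|Z\|\le1$ such that
\begin{equation}\label{cost}
\|Zx\|\ge\gamma^g\|x\|,\qquad \|(Zx)|_{J\setminus P(S)}\|\le\gamma\|Zx\|
\end{equation}
for every $S\subset I$ and every $x$ supported on $S$. We require $Z$ to be
rational and computable in time polynomial in $N$, $g$ and the length of $\gamma$.
The \emph{defect} of a finite set $R$ of nonnegative integers is
\[
\df(R)=\big|R\setminus[\,|R|\,]\big|=\big|[\,|R|\,]\setminus R\big|.
\]

\begin{lem}\label{sort}
For fixed $\delta>0$ there is a routing $P$ from $[N]$ to $[N^2]$, of cost
$\ell^{O(1)}$, such that $\df(P(S))\le\delta|S|$ for every $S$.
\end{lem}

Call a matrix $H$ \emph{$k$-stable} if it is explicit, $\|H\|\le1$, and
$1/\sigma(H_S)$ has a tame upper bound for $1\le|S|\le k$. The misplaced
coordinates are dealt with by the following lemma.

\begin{lem}\label{linear}
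There is an absolute constant $C_0\in\mathbb N$ such that for $1\le k\le n\le N^2$
there is a $k$-stable matrix with $n$ columns and $C_0k$ rows.
\end{lem}

As usual, a stable matrix yields an erasure code.

\begin{lem}\label{code}
Suppose there is a $k$-stable $r\times n$ matrix, with $r<n$. Then there is an
explicit $n\times(n-r)$ matrix $E$ with $\|E\|\le1$, and a tame $\Lambda$, such
that $\|w\|\le\Lambda\|(Ew)|_{[n]\setminus S}\|$ for all $w$ and all $|S|\le k$.
\end{lem}

\begin{proof}
Let $H$ be the given matrix, with $\sigma(H_S)\ge\eta$. For the columns of $E$ take
orthogonal rational vectors in $\ker H$ with norms in $[1/2,1]$. If $y=Ew$, then
$\eta\|y|_S\|\le\|H(y|_S)\|\le\|y|_{[n]\setminus S}\|$. Hence
$\|w\|\le2\|y\|\le4\eta^{-1}\|y|_{[n]\setminus S}\|$.
\end{proof}

We now show how Theorem \ref{main} follows. Put
\[
\eta=\frac\eps3,\quad n_0=\Big\lceil\frac{8C_0}{\eta^2}\Big\rceil,\quad
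\delta=\frac1{2n_0},\quad n_j=n_{j-1}+\lfloor\eta n_{j-1}\rfloor,\quad
k_j=\lceil\delta n_j\rceil,
\]
where $j$ runs over the positive integers with $n_j\le N$. Let $I_0=[n_0]$ and
$I_j=[n_j]\setminus[n_{j-1}]$. Since $k_j\le n_j/n_0\le2n_{j-1}/n_0$ and
$|I_j|\ge\eta n_{j-1}/2$, we have $2C_0k_j\le\eta|I_j|$. Let
$D_0=I_0,D_1,D_2,\dots$ be consecutive intervals of integers with
\[
|D_j|=|I_j|-2C_0k_j\ge(1-\eta)|I_j|\qquad(j\ge1).
\]
Lemma \ref{linear} gives a $k_j$-stable matrix $H_j$ of size $C_0k_j\times N^2$.
Together with Lemma \ref{code}, it gives a matrix $E_j$ of size
$|I_j|\times(|I_j|-C_0k_j)$ which tolerates $k_j$ erasures. Define an
$N^2\times N^2$ matrix $B$ by
\[
(Bz)|_{I_0}=z|_{I_0},\qquad (Bz)|_{I_j}=E_j\big(z|_{D_j},\,H_jz\big),
\]
the other rows being zero. Clearly $\|B\|\le N$.

Let $P$ be the routing of Lemma \ref{sort}, and let $g$ be its cost. Suppose that
$|S|=k\ge1$ and $|T|\ge(1+\eps)k$, and write $R=P(S)$, $R'=P(T)$. We claim that for
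some tame $\Lambda\ge1$, independent of $S$ and $T$,
\begin{equation}\label{Bclaim}
\|z\|\le\Lambda\|(Bz)|_{R'}\|\qquad\text{if $z$ is supported on }R.
\end{equation}
Applying Lemma \ref{sort} to subsets of $T$, we get
\begin{equation}\label{holes}
|[m]\setminus R'|\le\delta m\qquad(m\le|T|).
\end{equation}
If $k\le n_0$, then $\delta k<1$, so $R=[k]\subset R'\cap I_0$ and \eqref{Bclaim}
is clear. Otherwise take the least $J$ with $(1-\eta)n_J\ge k$. Then $J\ge1$ and
\[
n_J\le\frac{1+\eta}{1-\eta}\,k\le(1+\eps)k\le|T|.
\]
By \eqref{holes}, $R'$ contains $I_0$ and misses at most $k_j$ points of $I_j$ for
$1\le j\le J$. The intervals $D_0,\dots,D_J$ cover $[k]$. Therefore both
$\|z|_{[k]}\|$ and $\|H_Jz\|$ are at most a tame multiple of $\|(Bz)|_{R'}\|$, and
hence so is $\|H_J(z-z|_{[k]})\|$. The vector $z-z|_{[k]}$ has at most
$\delta k\le k_J$ nonzero coordinates, and \eqref{Bclaim} follows from the
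stability of $H_J$.

Take $Z$ as in \eqref{cost} with $\gamma=1/\lceil12N\Lambda\rceil$, and set
\[
\Phi=N^{-1}Z^{\mathsf T}BZ.
\]
Let $x\ne0$ be supported on $S$, and put $z=Zx$, $y=Bz$. By \eqref{cost} and
\eqref{Bclaim},
\[
\|y|_{R'}\|\ge\Lambda^{-1}\|z|_R\|-N\|z-z|_R\|\ge\Big(\frac1{2\Lambda}-N\gamma\Big)\|z\|.
\]
The map $u\mapsto(Zu)|_{R'}$ from $\RR^T$ to $\RR^{R'}$ is injective by
\eqref{cost}, and $|R'|=|T|$. So there is a vector $u$ supported on $T$ with
$(Zu)|_{R'}=y|_{R'}$. It satisfies $\|Zu\|\le2\|y|_{R'}\|$ and
$\|u\|\le2\gamma^{-g}\|y|_{R'}\|$. Consequently,
\[
N\langle u,\Phi x\rangle=\langle Zu,y\rangle
\ge\|y|_{R'}\|^2-2\gamma N\|y|_{R'}\|\,\|z\|
\ge\frac{\|y|_{R'}\|\,\|z\|}{4\Lambda}.
\]
Thus $\|(\Phi x)|_T\|\ge\gamma^{2g}\|x\|/(8N\Lambda)$. Since $g=\ell^{O(1)}$, this
proves Theorem \ref{main}.

\section{Routings on a binary tree}\label{SecTree}

Routings with disjoint inputs and disjoint outputs can be run side by side. Using a
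block diagonal matrix, we see that the largest of their costs is a cost for the
result. We can also restrict the inputs or relabel the outputs without changing the
cost. Composition is more expensive, so we will use it only a bounded number of
times.

\begin{lem}\label{compose}
If $P_1$ and $P_2$ have costs $g_1$ and $g_2$, then $P_2\circ P_1$ has cost
$7g_1g_2$.
\end{lem}

\begin{proof}
Take $Z_2$ with parameter $\gamma^2$ and $Z_1$ with parameter $\gamma^{2g_2+2}$.
For $x$ supported on $S$, write $z=Z_1x=z'+z''$, where $z'=z|_{P_1(S)}$. Then
\[
\|Z_2z''\|\le2\gamma^{2g_2+2}\|z'\|\le2\gamma^2\|Z_2z'\|.
\]
Hence $\|Z_2z\|\ge\frac12\|Z_2z'\|\ge\frac14\gamma^{2g_2}\|z\|
\ge\gamma^{7g_1g_2}\|x\|$. The part of $Z_2z$ outside $P_2(P_1(S))$ has norm at
most $3\gamma^2\|Z_2z'\|\le\gamma\|Z_2z\|$.
\end{proof}

Let $U=2^h\le N^2$. We regard the dyadic subintervals of $[U]$ as the nodes of a
binary tree. The root is $o=[U]$, the depth of $v$ is $d(v)$, and the left and
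right children of $v$ are $v^-$ and $v^+$. The root and the right children are
called \emph{marked}. There are $U$ marked nodes.

Fix an integer $1\le s\le N$, the \emph{capacity}. For $L,R\ge0$ put
\begin{align*}
\varphi(L,R)&=\min(L,s)+\min(R,s)-\min(L+R,s)\\
&=\max\big(0,\min(L,R,s,L+R-s)\big).
\end{align*}
The second formula shows that $\varphi$ is nondecreasing and $1$-Lipschitz in each
variable. If $\lambda$ is a measure on $[U]$ giving each point mass at most $1$,
define
\[
\rho_\lambda(o)=\min(\lambda(o),s),\qquad
\rho_\lambda(v^+)=\varphi(\lambda(v^-),\lambda(v^+)).
\]
The first formula for $\varphi$ makes the following sum telescope:
\begin{equation}\label{telescope}
\sum_{v\text{ marked},\ d(v)\le d}\rho_\lambda(v)=\sum_{d(v)=d}\min(\lambda(v),s).
\end{equation}
For $d=h$ the right side is $\lambda(o)$. Also, $\rho_\lambda(v^+)>0$ implies
$\lambda(v)>s$, so
\begin{equation}\label{few}
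\#\{v\ne o:\rho_\lambda(v)>0\}\le2\ell\lambda(o)/s.
\end{equation}
When $\lambda(v)=|S\cap v|$ we write $\rho_S$. It follows that
\[
P(S)=\{(v,j):v\text{ marked},\ 0\le j<\rho_S(v)\}
\]
is a routing with $Us$ outputs. We call it the \emph{tree routing of capacity $s$}.

\begin{lem}\label{tree}
The tree routing of capacity $s$ has cost $O(s^3\ell)$.
\end{lem}

\begin{proof}
For a node $v$ and $0\le j<s$, consider the linear form
$\mu_{v,j}(x)=\sum_{u\in v}x_uu^j$. Let $\theta=\gamma^{C's^2}$, where $C'$ is a
large absolute integer, and define
\[
(Zx)_{v,j}=N^{-2s-3}\,\theta^{\,s\,d(v)+j}\,\mu_{v,j}(x)\qquad(v\text{ marked}).
\]
Then $\|Z\|\le1$. Since $\mu_{v^-,j}=\mu_{v,j}-\mu_{v^+,j}$, every $\mu_{v,j}$ is a
signed sum of at most $h+1$ forms $\mu_{w,j}$ with $w$ marked and $d(w)\le d(v)$.
Applied to the leaves, with $j=0$, this gives
$\|Zx\|\ge N^{-O(s)}\theta^{sh}\|x\|$. That is the first inequality in
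\eqref{cost}.

Now restrict all the forms to vectors supported on $S$. Let $v$ be an internal
node, and put $L=|S\cap v^-|$, $R=|S\cap v^+|$ and $\rho=\varphi(L,R)$. We claim
that the forms
\begin{equation}\label{basis}
\mu_{v,i}\quad(i<\min(L+R,s)),\qquad\mu_{v^+,i}\quad(i<\rho)
\end{equation}
are linearly independent. For $\rho=0$ this is the nonvanishing of a Vandermonde
determinant. If $\rho>0$, then $L,R\ge\rho$ and $L+R\ge s+\rho$. A linear relation
consists of polynomials $f,q$ with $\deg f<s$ and $\deg q<\rho$, such that $f$
vanishes on $S\cap v^-$ and $f+q$ vanishes on $S\cap v^+$. By Rolle's theorem,
$f^{(\rho)}=(f+q)^{(\rho)}$ has at least $L-\rho$ zeros in the convex hull of $v^-$
and at least $R-\rho$ in that of $v^+$. These hulls are disjoint, and
$L+R-2\rho\ge s-\rho$. Therefore $f^{(\rho)}=0$. Now $\deg f<\rho\le L$ gives
$f=0$, and then $\deg q<\rho\le R$ gives $q=0$. This proves the claim.

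The forms $\mu_{v^\pm,j}$, $j<s$, span a space of dimension $\min(L,s)+\min(R,s)$.
This is the number of forms in \eqref{basis}, so they are a basis of that space.
All the forms have integer coefficients bounded by $U^s$. By Cramer's rule, each
$\mu_{v^+,j}$ with $j\ge\rho$ is therefore a combination of the forms
\eqref{basis} with coefficients bounded by $(2s)!\,U^{2s^2}=N^{O(s^2)}$. In the
same way, each $\mu_{o,j}$ with $j\ge\rho_S(o)$ is such a combination of the
$\mu_{o,i}$ with $i<\rho_S(o)$.

Express the forms $\mu_{v,i}$ in \eqref{basis} through marked nodes. We find that
the form belonging to any output outside $P(S)$ is a combination of forms belonging
to outputs with a strictly smaller exponent of $\theta$. Hence every coordinate of
$Zx$ outside $P(S)$ has absolute value at most $\theta N^{O(s^2)}\|Zx\|$. For large
$C'$ this gives the second inequality in \eqref{cost}.
\end{proof}

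\section{Some definitions and results on hashing}\label{SecHash}

For a map $f$ into a set of size $M$ and a subset $T$ of its domain, put
\[
\dev(f,T)=\sum_a\Big|\,|T\cap f^{-1}(a)|-\frac{|T|}M\Big|.
\]
This is at most $2|T|$, and it is subadditive under disjoint unions. We call the
sets $T\cap f^{-1}(a)$ \emph{fibers}. Fibers larger than $2|T|/M$ contain at most
$2\dev(f,T)$ points in all, and fibers smaller than $|T|/(2M)$ contain at most
$\dev(f,T)$.

A \emph{family} is a list of maps with common domain and range, whose length is a
power of two. We write $\EE$ for the average over the list. Repeating a list does
not affect averages, so a bound for its length may be replaced by any larger power
of two. A family is
\begin{itemize}
\item \emph{$\delta$-lossless up to $K$} if $\EE|f(T)|\ge(1-\delta)|T|$ whenever
$|T|\le K$;
\item \emph{$\delta$-uniform from $K$} if $\EE\dev(f,T)\le\delta|T|$ whenever
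$|T|\ge K$.
\end{itemize}
In this section and the next, $U$ and $M$ are powers of two with $M\le U$, and $U$
is large. All our families can be tabulated in time polynomial in $U$ and their
length.

We quote the strong extractors of Raz, Reingold and Vadhan, whose entropy loss is
$2\log(1/\eta)+O(1)$, and the lossless condensers of Guruswami, Umans and Vadhan.
In both, $\eta$ is below a small absolute constant.

\begin{prop}[\cite{RRV}]\label{RRV}
There is a family of maps $[U]\to[M]$, of length
$\exp(O(\log^3(\eta^{-1}\log U)))$, which is $\eta$-uniform from $\eta^{-3}M$.
\end{prop}

\begin{prop}[\cite{GUV}]\label{GUV}
For $K\le U$ there is a family of maps $[U]\to[U']$, of length
$(\eta^{-1}\log U)^{O(1)}$ and with $U'\le(K\eta^{-1}\log U)^{O(1)}$, which is
$\eta$-lossless up to $K$.
\end{prop}

In the next lemma $f$ and $g$ range independently over families $\cF$ and $\cG$.

\begin{lem}\label{ops}
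Let $\cG$ be $\delta'$-uniform from $K$, where $K$ is a positive integer.

\textup{(a)} If $\cF$ is $\delta$-lossless up to $4K$, then the family of maps
$g\circ f$ is $(\delta'+4\delta)$-uniform from $2K$.

\textup{(b)} If $\cF$ has range of size $M$ and is $\delta$-uniform from $K_0$,
then the family of maps $(f,g)$ is $(\delta'+3\delta)$-uniform from
$\max(K_0,2KM)$.
\end{lem}

\begin{proof}
(a) By subadditivity we may assume $2K\le|T|\le4K$. Fix $f$, and delete
$e=|T|-|f(T)|$ points of $T$ so that $f$ becomes injective. If $e\le|T|/2$, then
$\EE_g\dev(g\circ f,T)\le\delta'|T|+2e$. Otherwise $\dev(g\circ f,T)\le4e$. Now
average over $f$.

(b) If $T_a$ are the fibers of $f$, then
$\dev((f,g),T)\le\dev(f,T)+\sum_a\dev(g,T_a)$. Fibers of size at least $K$
contribute at most $\delta'|T|$ on average. The others contribute at most
$2\dev(f,T)$.
\end{proof}

We need both properties in a single family.

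\begin{lem}\label{both}
For $0<\delta<1/2$ there is a power of two $t=(\delta^{-1}\log U)^{O(1)}$ such
that, for every $M$, some family of maps $[U]\to[M]$ of length
$\exp(O(\log^4(\delta^{-1}\log U)))$ is $\delta$-lossless up to $M/t$ and
$\delta$-uniform from $tM$.
\end{lem}

\begin{proof}
Let $J=\lceil5\log\log_2U\rceil$. Choose a sufficiently large power of two
$\eta^{-1}=(\delta^{-1}\log U)^{O(1)}$, so that $2^J\eta\le1$ and
$(3J+2)\eta\le\delta$. Put $t_j=2^j\eta^{-3}$, so that $t_j\le\eta^{-4}$ for
$j\le J$. We construct the family recursively, and show that after $j$ steps it has
both properties, with error $(3j+2)\eta$ and with $t_j$ in place of $t$.

Suppose first that $M\le\eta^{-14}$. Take a field of order
$2^m\ge M\eta^{-2}\log_2U$, with $m$ minimal, and view the binary digits of $u$ as
the coefficients of a polynomial $u(X)$. For $\alpha,\beta$ in the field, map $u$
to the first $\log_2M$ coordinates of $\beta u(\alpha)$. Two distinct points
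collide with probability at most $(1+\eta^2)/M$. Counting colliding pairs shows
that this family is $\eta$-lossless up to $\eta^3M$. By the Cauchy--Schwarz
inequality, $\EE\dev(f,T)\le(M|T|+\eta^2|T|^2)^{1/2}$, so it is $2\eta$-uniform
from $\eta^{-3}M$. This is the case $j=0$.

For larger $M$, write $M=M_1M_2$, where $M_1$ is the largest power of two not
exceeding $M^{1/4}$. As $M_2\le M^{4/5}$, the recursion will have at most $J$
steps. Take the maps $(f,g)$, with $f:[U]\to[M_1]$ from Proposition \ref{RRV} and
$g$ from the family for $M_2$, constructed in $j-1$ steps. Uniformity follows from
Lemma \ref{ops}(b). Let $|T|\le M/t_j$. If $|T|<\eta^{-3}M_1$, then
$|T|\le M_2/t_{j-1}$, because $M_2/M_1\ge\eta^{-7}$. In this case $g$ alone is
sufficiently lossless. Otherwise, on average all but $2\eta|T|$ points lie in
fibers of $f$ of size at most $2|T|/M_1\le M_2/t_{j-1}$. We apply the property of
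$g$ to each of these fibers.
\end{proof}

From now on, put
\[
b_2=2^{\lceil(\log\ell)^6\rceil},\qquad K_1=\exp\big((\log\ell)^7\big).
\]

\begin{cor}\label{families}
There are powers of two $t,b_1=\ell^{O(1)}$, with $b_1\ge\ell$, such that the
following holds for each fixed $\delta>0$ and all large $N$. Let $M\le N^2$ be a
power of two. Suppose that $b=b_2$, or that $b=b_1$ and $M\le K_1$. Then there is a
family of $b$ maps $f_y:[N^2]\to[M]$, $y\in[b]$, such that

\textup{(i)} it is $\delta$-uniform from $tM$;

\textup{(ii)} for every $T$, on average at most $2\delta|T|$ points of $T$ lie in
fibers larger than $2|T|/M+2t^2$.
\end{cor}

\begin{proof}
We first arrange (i) together with $\delta$-losslessness up to $M/t$. For $b=b_2$
this is Lemma \ref{both}. For $M\le K_1$, apply Proposition \ref{GUV} with $K=2tM$,
and then apply Lemma \ref{both} on its range, both with error at most $\delta/5$.
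Here $\log U'=O((\log\ell)^7)$, so the second family has length at most $\ell$, and
its threshold is at most $t/2$. The compositions are lossless as required, and
Lemma \ref{ops}(a) gives (i).

Property (ii) follows from (i) if $|T|\ge tM$. Let $|T|<tM$. If $M<t$, there is
nothing to prove. Otherwise split $T$ into at most $t^2$ parts of size at most
$M/t$. By deleting on average at most $\delta|T|$ points we make the map injective
on each part. A fiber larger than $2t^2$ loses more than half of its points in this
process.
\end{proof}

\section{An equidistribution estimate for product sets}\label{SecEq}

By a \emph{product} in $[U]\times[b]$ we mean a set $T\times[b]$. The point of the
next lemma is that one ordering serves products of all sizes.

\begin{lem}\label{order}
Fix $0<\delta<1/2$. Let $U$ be large, and let $b$ be a power of two with
\begin{equation}\label{bsize}
b\ge\exp\big(C_1\log^5(\delta^{-1}\log U)\big),
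\end{equation}
where $C_1$ is a suitable absolute constant. There is a number
$\tau=(\delta^{-1}\log U)^{O(1)}$, and an identification of $[U]\times[b]$ with
$[Ub]$ computable in time $(Ub)^{O(1)}$, such that for every product $Q$ and every
depth $d$ with $2^{-d}|Q|\ge\tau$,
\begin{equation}\label{equi}
\sum_{d(v)=d}\big|\,|Q\cap v|-2^{-d}|Q|\,\big|\le\delta|Q|.
\end{equation}
\end{lem}

\begin{proof}
Put $r_0=\lceil\log_2\log_2U\rceil$ and $\eta=\delta/(32r_0+8)$. Let $t'$ be the
threshold in Lemma \ref{both} for error $\eta$, and let $G=2^{r_0+2}t'^2$. We have
$G<U$. Let $r\le r_0$ be least with $G^{2^r}\ge U$.

For $q=0,\dots,r$ we construct a list of sequences $(h_1,\dots,h_{2^q})$ of maps on
$[U]$ with three properties. The range of $h_i$ has size $G^i$. In each sequence,
$h_i$ is a function of $h_{i+1}$. For each $i$, the family of maps $h_i$ is
$(4q+1)\eta$-uniform from $2^qt'G^i$.

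For $q=0$ use Lemma \ref{both}. For $q\ge1$ put $n=2^{q-1}$. Let
$(h_1',\dots,h_n')$ range over the previous list, and let $f:[U]\to[G^n]\subset[U]$
range independently over the family of Lemma \ref{both}. The new sequence is
\[
h_1'\circ f,\ \dots,\ h_{n-1}'\circ f,\quad f,\quad (f,h_1'),\ \dots,\ (f,h_n').
\]
The first two properties are clear. For $i<n$ we have
$4\cdot2^{q-1}t'G^i\le G^n/t'$, so Lemma \ref{ops}(a) applies to the terms before
$f$. Lemma \ref{ops}(b) applies to the terms after $f$.

By \eqref{bsize}, we can index the final list by $y\in[b]$. Order the pairs $(w,y)$
first by $y$, and then lexicographically by $(h_1(w),\dots,h_{2^r}(w),w)$, using
the sequence with index $y$. Each level set of each $h_i$ is then an interval in
the copy $[U]\times\{y\}$.

Take $\tau=2^{r+2}t'G/\delta$, and let $Q=T\times[b]$. If $2^d\le b$, the left side
of \eqref{equi} is zero. Otherwise the nodes of depth $d$ cut each copy into
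$m=2^d/b$ intervals, and $|T|/m\ge\tau$. Take the largest $i$ with
$2^rt'G^i\le|T|$. Then $1\le i\le2^r$ and $m\le\delta G^i/4$. For each copy put
\[
e_y=\dev(h_i,T)+\frac{|T|}U\dev(h_i,[U]),
\]
so that $\EE e_y\le2(4r+1)\eta|T|\le\delta|T|/4$. We compare the counting measure of
$T$ with $|T|/U$ times the counting measure of $[U]$. The absolute differences of
these measures on the level sets of $h_i$ sum to at most $e_y$. At most $m$ level
sets meet more than one of our intervals, and the two measures of their union sum
to at most $2m|T|/G^i+e_y$. So this copy contributes at most $2e_y+\delta|T|/2$ to
\eqref{equi}. Summing over $y$ completes the proof.
\end{proof}

\section{The proof of Lemma \ref{linear}}\label{SecLinear}

It is enough to treat $n=N$, since we may replace $N$ by $N^2$, delete columns and
add zero rows. We omit normalizing factors of size $N^{O(1)}$.

Let $V_L=((u/U)^j)_{j\in[L],u\in[U]}$, where $U\le N^2$. Lagrange interpolation
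gives $\sigma((V_L)_S)\ge(2U)^{-L}$ for $|S|\le L$. Hence $V_L$ is $L$-stable when
$L=\ell^{O(1)}$. We prove the following assertion.

\begin{quote}
Let $(b,K^*)$ be $(b_1,K_1)$ or $(b_2,N)$, and let $C_2$ be a fixed power of two.
Suppose that for each $k\le2\ell b$ there is a $k$-stable $C_2k\times N$ matrix.
Then for each $k\le K^*$ there is a $k$-stable matrix with $N$ columns and
$O(C_2k)$ rows.
\end{quote}

For $b=b_1$ the hypothesis is supplied by the matrices $V_k$. Since
$2\ell b_2\le K_1$, the conclusion then supplies the hypothesis for $b=b_2$, and
Lemma \ref{linear} follows.

\emph{Step 1: vectors with few nonzero blocks.} Consider vectors
$z=(z_w)_{w\in[N^2]}$ with blocks $z_w\in\RR^{b/2}$. For $1\le K\le K^*$ we
construct a matrix $A$, with $\|A\|\le1$ and at most $6Kb$ rows, such that for some
tame $\Lambda\ge1$,
\begin{equation}\label{blocks}
\|z\|\le\Lambda\|Az\|\qquad\text{if $z$ has at most $K$ nonzero blocks.}
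\end{equation}
Put $c=1/(2C_2)$. By the hypothesis and Lemma \ref{code}, there is a
$b\times(b/2)$ matrix $E$ which tolerates $cb$ erasures. Let $M$ be the largest
power of two not exceeding $\max(1,K/t^2)$, and let $L=\min(K,6t^2)$. Take the maps
$f_y$ of Corollary \ref{families} with $\delta=c/4$. For each $y\in[b]$ and
$a\in[M]$, the matrix $A$ applies $V_L$ to the vector
$((Ez_w)_y)_{w\in f_y^{-1}(a)}$. It has $bML\le6Kb$ rows.

Let $T$ be the set of nonzero blocks. Call $(w,y)\in T\times[b]$ bad if $w$ lies in
a fiber of $f_y$ with more than $L$ points. By Corollary \ref{families}(ii), there
are at most $cb|T|/2$ bad pairs. For every other pair, $|(Ez_w)_y|$ is at most a
tame multiple of $\|Az\|$. At least half of the $w\in T$ belong to at most $cb$ bad
pairs. Let $z'$ be the part of $z$ on these blocks. Then
$\|z'\|\le\Lambda_0\|Az\|$ with $\Lambda_0$ tame, and
$\|A(z-z')\|\le(1+\Lambda_0)\|Az\|$. We repeat the argument with $z-z'$. After
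$O(\ell)$ rounds nothing is left, and \eqref{blocks} follows.

\emph{Step 2: reduction to Step 1.} Choose $s=2^Ib$ with $\ell b\le s<2\ell b$. We
may assume $k>s$. For $0\le i\le I$, let $H_i$ be a $2^ib$-stable matrix with
$C_22^ib$ rows. Let $\eta$ be a common lower bound in the definition of stability,
with $1/\eta$ tame. For a small $\theta>0$, define $z=Yx$ by
\[
z_{v,i}=\theta^{(I+1)d(v)+i}H_i(x|_v),
\]
where $v$ runs over all nodes of the tree on $[N]$. Cutting each $z_{v,i}$ into
pieces of length $b/2$ gives at most $N^2$ blocks.

Let $x$ have support $S$, with $|S|\le k$, and write $\lambda(v)=|S\cap v|$. Then
\begin{equation}\label{light}
\theta^{(I+1)d(v)+i}\,\|x|_v\|\le\|z\|/\eta\qquad\text{if }\lambda(v)\le2^ib.
\end{equation}
Call a node $w$ \emph{heavy} if $\lambda(w)>s$. For an internal node put
$m(w)=\min(\lambda(w^-),\lambda(w^+),s)$. Call $(v,i)$ \emph{essential} if $v$ is
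the root, or if the parent $w$ of $v$ is heavy and either $i=0$ or $2^{i-1}b<m(w)$.

If $(v,i)$ is not essential, then $\|z_{v,i}\|\le2\theta\|z\|/\eta$. Indeed, if the
parent $w$ is not heavy, this follows from \eqref{light} for $(w,I)$. Otherwise
$i\ge1$, and some child $u$ of $w$ has $\lambda(u)\le2^{i-1}b$. By \eqref{light}
for $(u,i-1)$ we have $\|z_{u,i}\|\le\theta\|z\|/\eta$. If $v\ne u$, we use in
addition that $z_{v,i}=\theta^{I+1}z_{w,i}-z_{u,i}$.

Next we count the coordinates in essential pairs. The root has at most $2C_2s$, and
the children of a heavy node $w$ have at most $8C_2(b+m(w))$. There are at most
$\ell k/s\le k/b$ heavy nodes. The non-heavy children of heavy nodes are disjoint,
so the heavy nodes with such a child contribute at most $k$ to $\sum m(w)$. The
nodes with two heavy children are no more numerous than the minimal heavy nodes, of
which there are at most $k/s$. So they also contribute at most $k$. In total there
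are at most $26C_2k$ essential coordinates, and they fill at most
$K=\lceil52C_2k/b\rceil\le K^*$ blocks.

Take $A$ and $\Lambda$ from Step 1, and put $\theta=1/\lceil8N\Lambda/\eta\rceil$.
There are at most $N^2$ pairs $(v,i)$, so the inessential part of $z$ has norm at
most $\|z\|/(4\Lambda)$. By \eqref{blocks}, $\|Az\|\ge\|z\|/(2\Lambda)$. Finally,
\eqref{light} at the leaves gives $\|x\|\le N\eta^{-1}\theta^{-(I+1)\ell}\|z\|$.
Thus $AY$, after normalization, is $k$-stable. It has at most $6Kb=O(C_2k)$ rows.
\qed

\section{The proof of Lemma \ref{sort}}\label{SecSort}

Fix $0<\delta\le1/4$. We will obtain the bound $35\delta|S|$, which is enough. Say
that $R\subset[U]\times[b]$ is \emph{within $e$ of a product} if
$|R\triangle Q|\le e$ for some product $Q$. We first sort such sets.

\begin{lem}\label{sortproduct}
Let $U$ and $b$ be as in Lemma \ref{order}, with $Ub\le N^2$. There is a routing $P$
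from $[U]\times[b]$ to $[Ubs]$, where $s=\ell^{O(1)}$, which has cost $\ell^{O(1)}$
and satisfies
\[
\df(P(R))\le3\delta|R|+2e
\]
whenever $R$ is within $e$ of a product.
\end{lem}

\begin{proof}
Order the inputs as in Lemma \ref{order}, and use the tree routing of capacity
$s=\lceil2\tau+1/\delta\rceil$. Number its outputs $(v,j)$ first by $d(v)$, then by
$j$, and then by $v$.

Let $Q$ be a product of size $q$. If $q\le s$, then $P(Q)=[q]$. Otherwise choose
$d$ with $2^ds\le q<2^{d+1}s$, and put $\mu=2^{-d-1}q$. Then $s/2\le\mu<s$, so
\eqref{equi} holds at depths $d$ and $d+1$. The first $2^ds$ outputs are those of
depth at most $d$. By \eqref{telescope} and \eqref{equi}, at most $\delta q$ of
them are missing from $P(Q)$. The next $2^d\lfloor2\mu-s\rfloor$ outputs are those
of depth $d+1$ with $j<\lfloor2\mu-s\rfloor$. Since $\varphi(\mu,\mu)=2\mu-s$ and
$\varphi$ is $1$-Lipschitz, \eqref{equi} shows that at most $\delta q$ of these are
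missing. The two groups lie in $[q]$ and omit fewer than $2^d\le\delta q$ of its
points. Hence $\df(P(Q))\le3\delta q$.

For general $R$, both $P(R)$ and $P(Q)$ contain $P(R\cap Q)$. Therefore
\[
\df(P(R))\le|R\setminus Q|+\df(P(Q))+|Q\setminus R|\le3\delta(|R|+e)+e.\qedhere
\]
\end{proof}

The tree routing itself creates products with second factor $[b_1]$. Let $s_1$ be
the least power of two with $s_1\ge2\ell b_1/\delta$.

\begin{lem}\label{smallblocks}
Apply the tree routing of capacity $s_1$ to $S\subset[U]$. If $|S|\le s_1$, the
result consists of the first $|S|$ outputs at the root. Otherwise it consists of
all $s_1$ outputs at the root and a set $R$. Under a fixed identification of the
outputs with $[Us_1/b_1]\times[b_1]$, the set $R$ contains a product $Q$ with
$|R\setminus Q|\le\delta|S|$.
\end{lem}

\begin{proof}
Cut the outputs at each marked node into consecutive groups of size $b_1$, and let
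$Q$ be the union of the groups contained in $R$. Each node with $\rho_S(v)>0$ has
at most one partly filled group. By \eqref{few},
$|R\setminus Q|\le2\ell b_1|S|/s_1\le\delta|S|$.
\end{proof}

This is already enough when the set of inputs is small.

\begin{cor}\label{smallsort}
Let $U$ be a power of two with $b_2\le U\le b_2^2$. There is a routing $P$ from
$[U]$ to $[U\ell^{O(1)}]$, of cost $\ell^{O(1)}$, with $\df(P(S))\le5\delta|S|$ for
all $S$.
\end{cor}

\begin{proof}
Apply Lemma \ref{smallblocks}, and number the outputs at the root
$0,\dots,s_1-1$. Send the other outputs through the routing of Lemma
\ref{sortproduct}, and shift its output numbers by $s_1$. Condition \eqref{bsize}
holds for $b=b_1$, since its right side is $\exp(O((\log\log\ell)^5))\le\ell$.
\end{proof}

For inputs in $[N]$, condition \eqref{bsize} calls for the second factor $[b_2]$. A
tree of capacity $b_2$ would cost too much. Instead we run $b_2$ trees of small
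capacity side by side, and hash the inputs so that they all fill in nearly the same
way.

Let $U_1=Ns_1/b_1$, and let $s_2$ be the least power of two with
$s_2\ge4\ell t^2/\delta$. Take the maps $f_y$, $y\in[b_1]$, of Corollary
\ref{families} with $M=b_2/b_1$ and error $\delta^2$. Give the point
$(w,y)\in[U_1]\times[b_1]$ the \emph{color} $(y,f_y(w))$. There are $b_2$ colors.
For each color, apply a separate tree routing of capacity $s_2$ on $[U_1]$ to the
first coordinates of the points of that color. This defines a routing $P'$, of cost
$\ell^{O(1)}$, whose outputs form the set
\[
\{(v,j):v\text{ marked},\ j\in[s_2]\}\times\{\text{colors}\}=[U_1s_2]\times[b_2].
\]
Let $\Omega$ be the set of the $s_2b_2$ outputs with $v=o$.

\begin{lem}\label{bigblocks}
If $Q=T\times[b_1]$, then $P'(Q)\setminus\Omega$ is within $8\delta|Q|$ of a
product, and
\[
\min\big(|P'(Q)\setminus\Omega|,\ |\Omega\setminus P'(Q)|\big)\le8\delta|Q|.
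\]
\end{lem}

\begin{proof}
Suppose that $|T|\le2tM$. By Corollary \ref{families}(ii), all but $2\delta^2|Q|$
points of $Q$ have a color which occurs at most $4t+2t^2\le s_2$ times in $Q$. Such
a color occupies outputs in $\Omega$ only. Both assertions follow, with the empty
product.

Now let $|T|>2tM$. Put $\lambda(v)=(1-\delta)|T\cap v|/M$, so that
$\rho_\lambda(o)\ge t$, and consider the product
\[
X=\{(v,j):\rho_\lambda(v)\ge t,\ j<\rho_\lambda(v)\}\times[b_2].
\]
By \eqref{telescope} and \eqref{few},
\[
|X|\ge b_2\lambda(o)(1-2\ell t/s_2)\ge(1-2\delta)|Q|.
\]
Suppose that $\lambda(u)\ge t$ for a node $u$. Then $|T\cap u|\ge tM$. By Corollary
\ref{families}(i), all but $\delta b_2$ colors occur at least $\lambda(u)$ times in
$(T\cap u)\times[b_1]$. If $\rho_\lambda(v)\ge t$, this applies to $v$ and, for
$v\ne o$, to its sibling. Since $\varphi$ is nondecreasing, all but $2\delta b_2$
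colors occupy every output $(v,j)$ with $j<\rho_\lambda(v)$. Hence
\[
|X\cap P'(Q)|\ge(1-2\delta)|X|\ge(1-4\delta)|Q|.
\]
As $|P'(Q)|=|Q|$, we obtain $|X|\le2|Q|$ and $|X\triangle P'(Q)|\le8\delta|Q|$.
Finally, $X\setminus\Omega$ is a product. We have $X\subset\Omega$ if
$\lambda(o)\le s_2$, and $X\supset\Omega$ otherwise.
\end{proof}

We can now define the routing of Lemma \ref{sort}. Apply the tree routing of
capacity $s_1$ to $[N]$, and send the outputs that are not at the root through
$P'$. Then send $\Omega$ through the routing of Corollary \ref{smallsort}, and the
other outputs of $P'$ through the routing of Lemma \ref{sortproduct} with $b=b_2$.
Here \eqref{bsize} holds, since its right side is $\exp(O((\log\ell)^5))$. Number
the final outputs in this order:
\begin{enumerate}
\item the $s_1$ outputs at the root of the first tree;
\item the first $|\Omega|$ outputs of Corollary \ref{smallsort};
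\item the outputs of Lemma \ref{sortproduct};
\item the remaining outputs of Corollary \ref{smallsort}.
\end{enumerate}
There are $N^{1+o(1)}\le N^2$ outputs. The routing has four layers of tree
routings, each of capacity $\ell^{O(1)}$. By Lemmas \ref{compose} and \ref{tree},
its cost is $\ell^{O(1)}$.

Let $|S|=k$. If $k\le s_1$, the defect is zero. Otherwise take $Q\subset R$ from
Lemma \ref{smallblocks}, and put $Y=P'(R)\cap\Omega$ and $W=P'(R)\setminus\Omega$.
Thus $k=s_1+|Y|+|W|$. The set $P'(R)$ is obtained from $P'(Q)$ by adding at most
$\delta k$ points. By Lemma \ref{bigblocks}, $W$ is within $9\delta k$ of a
product, and
\begin{equation}\label{gap}
\min(|W|,\ |\Omega|-|Y|)\le9\delta k.
\end{equation}
The outputs in $[s_1]$ are all occupied. All but $5\delta k$ of the outputs
produced by $Y$ lie in $s_1+[\,|Y|\,]\subset[k]$. All but $21\delta k$ of those
produced by $W$ lie in $s_1+|\Omega|+[\,|W|\,]$. By \eqref{gap}, the last interval
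has at most $9\delta k$ points outside $[k]$. So the defect is at most
$35\delta k$. This proves Lemma \ref{sort}, and completes the proof of Theorem
\ref{main}. \qed

\section{Recovery by $\ell_p$ minimization}\label{SecLp}

\begin{proof}[Proof of Corollary \ref{lp}]
Put $K=\lceil(2+\eps)k\rceil$ and $h=\hat x-x$. Let $h_1^*\ge h_2^*\ge\cdots$ be
the absolute values of the coordinates of $h$. We have $(\Phi h)|_T=0$. Applying
\eqref{goal} to the $K$ largest coordinates gives
\[
h_1^*\le N\exp\big((\log N)^C\big)h_{K+1}^*.
\]
By the choice of $p$, it follows that
$(h_1^*)^p\le e^{\eps/3}(h_{K+1}^*)^p\le(1+\eps/2)(h_{K+1}^*)^p$. Since
$K-k\ge(1+\eps)k$, every set $S$ of size $k$ satisfies
\[
\|h|_S\|_p^p\le\alpha\|h|_{[N]\setminus S}\|_p^p,\qquad
\alpha=\frac{1+\eps/2}{1+\eps}.
\]
Let $S$ carry the $k$ largest coordinates of $x$, and put
$e=\|x|_{[N]\setminus S}\|_p^p$. From $\|x+h\|_p\le\|x\|_p$ we get
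$\|h|_{[N]\setminus S}\|_p^p\le\|h|_S\|_p^p+2e$. Therefore
\[
\|h\|_p^p\le2e\,\frac{1+\alpha}{1-\alpha}\le\frac{14e}\eps.\qedhere
\]
\end{proof}

\end{document}
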